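\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\w}[1]{\langle #1\rangle}

\begin{document}
\title[Global Sobolev solutions of MHD boundary layer equations]{Global Sobolev solutions of MHD boundary layer equations near shear flows of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in a nonzero tangential magnetic field, shear flows of any size and shape are globally stable solutions of the two-dimensional MHD boundary layer equations. The perturbation is only required to be small in $H^2$ with a polynomial weight. There is no analyticity or zero-mean assumption, and the ratio of the two Reynolds numbers is arbitrary. This covers the error function profile asked about by Xie and Yang. We also show that the background field cannot be dropped: without it, arbitrarily small analytic data of zero mean have a finite lifespan.
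\end{abstract}
\maketitle

\section{Introduction}

We study the large time behavior of the MHD boundary layer system on $\R^2_+=\R\times\R_+$:
\begin{equation}\label{MHD}
\left\{\begin{array}{l}
\p_tu_1-\p_y^2u_1+u_1\p_xu_1+u_2\p_yu_1+\p_xp=b_1\p_xb_1+b_2\p_yb_1,\\
\p_tb_1-\ka\p_y^2b_1+u_1\p_xb_1+u_2\p_yb_1=b_1\p_xu_1+b_2\p_yu_1,\\
\p_xu_1+\p_yu_2=0,\qquad \p_xb_1+\p_yb_2=0,\\
(u_1,u_2,\p_yb_1,b_2)|_{y=0}=0,\qquad \lim_{y\to\infty}(u_1,b_1)=(U_1,B_1),\\
(u_1,b_1)|_{t=0}=(u_{1,0},b_{1,0}).
\end{array}\right.
\end{equation}
The unknowns are the velocity $(u_1,u_2)$ and the magnetic field $(b_1,b_2)$, and $\ka>0$ is the ratio of resistivity to viscosity. The outer flow $(U_1,B_1,p)(t,x)$ obeys Bernoulli's law
\begin{equation}\label{Bern}
\p_tU_1+U_1\p_xU_1+\p_xp=B_1\p_xB_1,\qquad \p_tB_1+U_1\p_xB_1=B_1\p_xU_1.
\end{equation}

System \eqref{MHD} describes a conducting fluid near a perfectly conducting wall \cite{GP,LXY}. With no magnetic field it is Prandtl's equation. For that equation, E and Engquist \cite{EE} proved blow-up for large data. Ignatova and Vicol \cite{IV} showed that analytic perturbations of size $\e$ of an error function profile, possibly of amplitude zero, live up to time $\exp(\e^{-1}/\log\e^{-1})$. Paicu and Zhang \cite{PZ} stated a global result for small analytic data with zero mean in $y$.

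For \eqref{MHD}, Liu, Xie and Yang \cite{LXY} proved local well-posedness in Sobolev spaces when $b_1$ stays away from zero. Small Sobolev perturbations of a uniform field live for a time $\e^{-2+}$, by Chen, Ren, Wang and Zhang \cite{CRWZ}. Xie and Yang \cite{XY} obtained the same lifespan for analytic perturbations of large shear flows. They asked whether the solution is global, or almost global, when the shear flow is the error function.

Liu and Zhang \cite{LZ} carried the method of \cite{PZ} over to \eqref{MHD}. Their global theorem concerns small analytic data with Gaussian decay and zero mean in $y$. The outer flow converges rapidly to $(0,\bar B)$, where $\bar B$ must vanish unless $\ka=1$. Li and Xie \cite{LX} allowed a decaying outer velocity which is initially large. The closest result in finite regularity is that of Li, Xu and Yang \cite{LiXuYang}. They take $\ka=1$, the outer flow $(0,1)$, a Dirichlet condition for $b_1$, and small data with eight tangential derivatives, Gaussian decay and zero means. In these three works the outer velocity vanishes or tends to zero, so the error function profile is not covered.

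Our aim is to prove global existence in Sobolev spaces for every $\ka$, with no condition on the means, near shear flows of any size.

Let $\bar B\ne0$ be the background field. After rescaling $x$ and the unknowns, we may take $\bar B=1$. A shear flow is a solution $(u_1,b_1)=(u^s(t,y),1)$, where
$$\p_tu^s=\p_y^2u^s,\qquad u^s|_{y=0}=0,\qquad u^s|_{t=0}=u^s_0.$$
Throughout we assume that
\begin{equation}\label{shear}
u_0^s(0)=0\quad\text{and the even extension of }\p_yu_0^s\text{ is a Schwartz function}.
\end{equation}
Neither smallness nor monotonicity is required. Fix a smooth function $\chi$ which vanishes near $0$ and equals $1$ on $[1,\infty)$, and put
$$\bar U=\lim_{y\to\infty}u_0^s(y),\quad U=U_1-\bar U,\quad B=B_1-1,\quad \bar u(t,x,y)=u^s(t,y)+\chi(y)U(t,x).$$
As in \cite{LXY}, we use the magnetic flux
$$z=\int_0^yb_1(t,x,y')\,dy'$$
as normal variable. We write $u,b$ for $u_1,b_1$ regarded as functions of $(t,x,z)$, and define
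\begin{equation}\label{deff}
f=(w,\beta)=\bigl(u-\bar u(t,x,z),\ b-1-B\bigr).
\end{equation}
With $\|\cdot\|$ the norm of $L^2(\R^2_+)$, we set
$$\|h\|_{k,0}^2=\sum_{i\le k}\|\p_x^ih\|^2,\qquad \|h\|_\cH^2=\|h\|_{2,0}^2+\|\p_zh\|_{1,0}^2$$
for functions of $(x,z)$. For functions of $(x,y)$ we set $\|h\|_{H^2_\ell}=\sum_{|\alpha|\le2}\|(1+y)^\ell\p^\alpha h\|$.

\begin{Def}
A strong solution on $[0,T]$ is a continuous pair $(u_1,b_1)$, with $b_1$ between two positive constants, such that
\begin{equation}\label{class}
f\in L^\infty(0,T;\cH),\quad \p_zf\in L^2(0,T;\cH),\quad \|\p_tf\|_{1,0}\in L^2(0,T),
\end{equation}
and \eqref{MHD} holds almost everywhere with $(u_2,b_2)=-\int_0^y\p_x(u_1,b_1)\,dy'$.
\end{Def}

The first theorem treats a decaying outer flow which depends on $x$, as in \cite{LZ}.

\begin{thm}\label{thm1}
Let $\ka>0$ and $\bar U=0$. Let the outer flow satisfy \eqref{Bern}, and set
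$$\gamma(t)=\|(U,B)(t)\|_{H^3(\R)}+\|\p_tU(t)\|_{H^2(\R)}.$$
There are $\e_0,C>0$, depending on $\ka$ and $u_0^s$, with the following property. If $u_{1,0}|_{y=0}=0$ and
$$\e=\bigl\|(u_{1,0}-\bar u(0),\,b_{1,0}-B_1(0))\bigr\|_{H^2_2}+\|\gamma\|_{L^1\cap L^\infty(\R_+)}\le\e_0,$$
then \eqref{MHD} has a unique global strong solution. It satisfies
\begin{equation}\label{est1}
\sup_{t\ge0}\|f(t)\|_\cH^2+\int_0^\infty\|\p_zf\|_\cH^2\,dt\le C\e^2,
\end{equation}
and $\|(u_1,b_1-1)(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{thm}

The second theorem treats an outer velocity which does not decay. Let $\w t=1+t$ and
\begin{equation}\label{defN}
\om(z)=(1+z^2)^3,\qquad \mathcal N(t)=\sum_{i+j\le2,\ j\le1}\w t^{\frac14+i+\frac j2}\Bigl\|\om\Bigl(\frac z{\w t^{1/2}}\Bigr)\p_x^i\p_z^jf(t)\Bigr\|.
\end{equation}

\begin{thm}\label{thm2}
Let $\ka>0$, $\bar U\neq0$ and $(U_1,B_1)=(\bar U,1)$. There are $\e_0,C>0$, depending on $\ka$ and $u_0^s$, with the following property. If $u_{1,0}|_{y=0}=0$ and
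$$\e=\|(u_{1,0}-u_0^s,\,b_{1,0}-1)\|_{H^2_6}\le\e_0,$$
then \eqref{MHD} has a unique global strong solution. For all $t\geq0$,
\begin{equation}\label{est2}
\mathcal N(t)\le C\e,\qquad \|(u_1-u^s,\,b_1-1)(t)\|_{L^\infty}\le C\e\w t^{-1}.
\end{equation}
\end{thm}

The choice $u^s=\bar U\operatorname{erf}\bigl(y/(2\sqrt{1+t})\bigr)$ answers the question of \cite{XY}, for every $\bar U$. The last theorem shows that the assumption $\bar B\neq0$ is necessary.

\begin{thm}\label{thm3}
Let $U_1=B_1=0$ and $b_1=b_2=0$. Let $u_1$ be odd in $x$ and solve \eqref{MHD} on $[0,T)$ in the sense of distributions, with
\begin{equation}\label{class3}
(1+y)^2\p_x^ju_1\in L^\infty_{\rm loc}([0,T);L^2),\quad \p_x^j\p_yu_1\in L^2_{\rm loc}([0,T);L^2)\quad(1\le j\le3).
\end{equation}
Suppose that $-\p_xu_{1,0}(0,y)=\e a_0(y)$, where $\e>0$ and $M=\int_0^\infty ya_0\,dy>0$. Then
$$T\le R_0\exp\bigl(C/(\e M)\bigr),$$
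where $C$ is an absolute constant and $R_0$ depends only on $a_0$.
\end{thm}

\begin{rmk}\rm
(1) Compared with \cite{LZ}, Theorem \ref{thm1} removes analyticity, the Gaussian weight, the zero means and the time weights on the outer flow. It also allows $\bar B\ne0$ for all $\ka$, and a large shear flow. The classes of data are not literally nested, because \cite{LZ} uses homogeneous Besov norms in $x$ and no normal derivative. We claim no decay rate in Theorem \ref{thm1}.

(2) Take $b_{1,0}=0$ and $u_{1,0}=-\e xe^{-x^2}a_0(y)$ with $a_0=y(y^2-1)e^{-y^2}$. Then $\int_0^\infty a_0\,dy=0$ and $M=\sqrt\pi/8$. For small $\e$ and zero outer flow, these data meet the hypotheses of \cite[Theorem 1.1]{PZ}, and those of \cite[Theorems 1.1 and 1.2]{LZ} with $\ka\neq1$. The unique global solution asserted there would satisfy \eqref{class3}. By symmetry it would be odd in $x$ and carry no magnetic field. Theorem \ref{thm3} therefore shows that these statements cannot hold as formulated in the versions cited.

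The step at fault is the identity $\int_0^\infty u_1\,dy=0$ for $t>0$, that is, $u_2\to0$ as $y\to\infty$. It is not propagated, since for Prandtl's equation with zero outer flow
$$\p_t\int_0^\infty u_1\,dy+\p_x\int_0^\infty u_1^2\,dy=-\p_yu_1|_{y=0}.$$
We impose no condition on $u_2$ at infinity. Theorem \ref{thm3} also shows that, for zero outer flow, the lifespan of \cite{IV} is optimal up to the logarithm in the exponent.

(3) For Theorem \ref{thm1} we differentiate along the magnetic field, a device familiar from non-resistive MHD (see \cite{LinXZ}). Each nonlinear error then contains two normal derivatives and is controlled by the dissipation, so that no decay is needed. A boundary term is removed by a cross term in the spirit of \cite{SK}. For Theorem \ref{thm2} we use self-similar variables with polynomial weights, as in \cite{GW}. We show that the shear damps the tangential frequencies $|\xi|\gg1/t$, by means of a hypocoercive functional of the type used in \cite{V,BCZ}.
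\end{rmk}

We close the introduction with some notation. We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ if $a\lesssim b\lesssim a$. Unless stated otherwise, constants depend only on $\ka$, $u_0^s$ and $\chi$. Subscripts $t,x,y,z$ denote derivatives. An integral without a domain is taken over $\R^2_+$. Scalars are identified with multiples of the identity matrix, and
$$e_1=\begin{pmatrix}1\\0\end{pmatrix},\quad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad K=\begin{pmatrix}1&0\\0&\ka\end{pmatrix},\quad \nu=\min(1,\ka).$$

\section{Outline of the proof of Theorems \ref{thm1} and \ref{thm2}}

We call the settings of Theorems \ref{thm1} and \ref{thm2} case (a) and case (b). We put $\varpi=1$ in case (a), and $\varpi=\om(z/\w t^{1/2})$ in case (b). The next two lemmas are proved at the end of the section.

\begin{lem}\label{lemeq}
In the class \eqref{class}, with $b$ bounded below by a positive constant, \eqref{MHD} is equivalent to
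\begin{equation}\label{flux}
\left\{\begin{array}{l}
u_t+uu_x-bb_x+p_x=b^2u_{zz}+(1-\ka)bb_zu_z,\\
b_t+ub_x-bu_x=\ka b^2b_{zz},\qquad (u,b_z)|_{z=0}=0.
\end{array}\right.
\end{equation}
\end{lem}

\begin{lem}\label{lemdata}
In both cases, $\|\varpi f(0)\|_\cH\lesssim\e$ if $\e$ is small.
\end{lem}

Let $A=u-bJ$ and $\cP h=h_t+Ah_x-b^2Kh_{zz}$. By \eqref{Bern}, system \eqref{flux} reads
\begin{equation}\label{eqf}
\cP f=(1-\ka)b\beta_zw_ze_1+S,
\end{equation}
where, with $g=(\chi U,B)$ and $g^\infty=(U,B)$,
\begin{equation}\label{defS}
\begin{split}
S={}&(1-\chi)U_te_1+(U_1-B_1J)g^\infty_x-(\bar u-B_1J)g_x-(w-\beta J)g_x\\
&+\bigl(b^2\chi''U+(b^2-1)u^s_{zz}+(1-\ka)b\beta_z\bar u_z\bigr)e_1.
\end{split}
\end{equation}
The unknown $h=f$ satisfies the boundary conditions
\begin{equation}\label{BC}
h_1|_{z=0}=0,\qquad \p_zh_2|_{z=0}=0.
\end{equation}
We call the outer flow \emph{smooth} if $U,B,U_t\in L^\infty(\R_+;H^k)$ for all $k$. For a smooth outer flow, we call a solution \emph{regular} if both $\varpi f$ and $\varpi f_x$ have the regularity \eqref{class}. In that case $\varpi f\in C([0,T];\cH)$.

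Section \ref{sec3} contains the local theory.

\begin{prop}\label{proploc}
Strong solutions are unique. Moreover, there is $\delta_0=\delta_0(\ka)>0$ with the following property. Let the outer flow be smooth, with $\sup_t\|B\|_{H^3}\le\delta_0$. Let data at a time $t_0\geq0$ satisfy
$$w|_{z=0}=0,\qquad \|\varpi f(t_0)\|_\cH\le\delta_0,\qquad \varpi f_x(t_0)\in\cH.$$
Then there is a regular solution on $[t_0,t_0+T_0]$, where $T_0>0$ is independent of $t_0$ and of the data.
\end{prop}

The two a priori estimates are proved in Sections \ref{sec4} and \ref{sec5}.

\begin{prop}\label{propA}
In case (a), there is $\delta>0$ such that every regular solution on $[0,T]$ with $\sup_{[0,T]}\|f\|_\cH+\|\gamma\|_{L^1\cap L^\infty}\le\delta$ satisfies
$$\sup_{[0,T]}\|f\|^2_\cH+\int_0^T\|f_z\|_\cH^2\,dt\lesssim\|f(0)\|_\cH^2+\|\gamma\|^2_{L^1\cap L^\infty}.$$
\end{prop}

\begin{prop}\label{propB}
In case (b), there is $\delta>0$ such that every regular solution on $[0,T]$ with $\sup_{[0,T]}\mathcal N\le\delta$ satisfies $\sup_{[0,T]}\mathcal N\lesssim\mathcal N(0)$.
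\end{prop}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $\eta_n$ be a mollifier in $x$, and replace $f(0)$ by $\eta_n*f(0)$. In case (a) we also smooth the outer flow. With $\varrho=1/B_1$, the second equation of \eqref{Bern} is $\varrho_t+(\varrho U)_x=0$. It therefore holds for
$$B_1^n=1/(\eta_n*\varrho),\qquad U^n=B_1^n\,\eta_n*(\varrho U),$$
and we define $p^n$ by the first equation of \eqref{Bern}. This outer flow is smooth. Since $H^2(\R)$ and $H^3(\R)$ are algebras, $\gamma^n\le C\gamma$, and $(U^n,B^n,U^n_t)\to(U,B,U_t)$ in $H^3\times H^3\times H^2$ for almost every $t$.

In case (b) we have $\|\varpi f\|_\cH\lesssim\mathcal N$ and $\mathcal N(0)\lesssim\|\varpi f(0)\|_\cH$. For small $\e_0$, Lemma \ref{lemdata}, Propositions \ref{propA} and \ref{propB} and a continuity argument keep $\|\varpi f\|_\cH$ below $\delta_0$. Repeated use of Proposition \ref{proploc} gives global regular solutions $f^n$. They satisfy \eqref{est1} in case (a), and $\mathcal N\le C\e$ in case (b), uniformly in $n$. In case (b), $\p_zf^n$ is bounded in $L^2_{\rm loc}([0,\infty);\cH)$ by \eqref{closeB} below.

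By \eqref{eqf} and \eqref{Sob} below, $\|\p_tf^n\|_{1,0}$ is bounded in $L^2(t,t+1)$, uniformly in $t$ in case (a). By the Aubin--Lions lemma, a subsequence converges strongly in $L^2_{\rm loc}H^1_{\rm loc}$ and weakly in $L^2_{\rm loc}H^2$, while staying bounded in $L^\infty$. The limit solves \eqref{eqf}, \eqref{BC} with the prescribed data and obeys the same bounds. By Lemma \ref{lemeq} it gives a strong solution, which is unique by Proposition \ref{proploc}.

In case (a), \eqref{Sob} and \eqref{est1} show that $\|f\|_{L^\infty}^4$ is integrable in time. Also, for $|t-s|\le1$,
$$\|f(t)-f(s)\|^2_{L^\infty}\lesssim\|f(t)-f(s)\|_{1,0}\lesssim|t-s|^{1/2}.$$
Hence $\|f(t)\|_{L^\infty}\to0$. The function $(U,B)$ is Lipschitz and integrable in time with values in $H^2$, so it tends to zero uniformly. So does $u^s$.

In case (b), \eqref{Sob} in the variables $(x/\w t,z/\w t^{1/2})$ gives $\|f\|_{L^\infty}\lesssim\e\w t^{-1}$. Moreover,
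$$|y-z|\le2\|\beta\|_{L^\infty_xL^1_z}\lesssim\w t^{\frac14}\|\varpi\beta\|^{\frac12}\|\varpi\beta_x\|^{\frac12}\lesssim\e\w t^{-\frac12}.$$
Since $\|u^s_y\|_{L^\infty}\lesssim\w t^{-1/2}$ and $u_1-u^s(t,y)=w+u^s(t,z)-u^s(t,y)$, we obtain \eqref{est2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemeq}]
The inverse change of variables is $y=\int_0^zb^{-1}dz'$. By \eqref{class} it is locally bi-Lipschitz in space, and $y_t\in L^2_tL^\infty_{\rm loc}$. The chain rule is thus valid, by smooth approximation of $f$. Let
$$\Theta=z_t+u_1z_x+u_2z_y-\ka z_{yy}.$$
It vanishes on the wall, and $\Theta_y$ is the difference of the two sides of the equation for $b_1$ in \eqref{MHD}. The operators $\p_y$, $b_1\p_x+b_2\p_y$ and $\p_t+u_1\p_x+u_2\p_y$ become
$$b\p_z,\qquad b\p_x,\qquad \p_t+u\p_x+(\ka bb_z+\Theta)\p_z.$$
It follows that
$$b_t+ub_x-bu_x-\ka b^2b_{zz}=b\Theta_z-b_z\Theta=b^2(\Theta/b)_z.$$
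So the second equations of \eqref{MHD} and \eqref{flux} are both equivalent to $\Theta=0$. When $\Theta=0$, the first equations coincide. The conditions at infinity follow from $f(t)\in\cH$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemdata}]
We work at $t=0$ in the variables $(x,y)$. Let $(\ell,j)=(2,1)$ in case (a), and $(\ell,j)=(6,0)$ in case (b). We have
$$z-y=By+\psi,\qquad \psi=\int_0^y(b_{1,0}-B_1)\,dy'.$$
The functions $\psi,\psi_x,\psi_{xx}$ are $O(\e)$ in $L^2_xL^\infty_y$, and $\psi$ is $O(\e)$ in $W^{1,\infty}$. Also $z\simeq y$.

The derivatives $\p_x$ and $\p_z$ of the new variables are $\p_x+q\p_y$ and $b_{1,0}^{-1}\p_y$, where $q=-z_x/b_{1,0}$. We have
$$|q|\lesssim(1+y)^j,\qquad |\nabla q|\lesssim|z_{xx}|+(1+y)^j|\nabla b_{1,0}|.$$
Thus $(1+y)^{-j}\nabla q$ is bounded in $L^\infty+L^4+L^2_xL^\infty_y$. Multiplication by such a function maps $H^1$ into $L^2$, by \eqref{Sob}. The chain rule now gives
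$$\|(1+z)^{\ell-2j}h\|_\cH\lesssim\|h\|_{H^2_\ell}.$$
It remains to bound in $H^2_\ell$ the function
$$\bar u(0,x,z)-\bar u(0,x,y)=(z-y)\int_0^1\bar u_y\bigl(0,x,y+s(z-y)\bigr)\,ds.$$
Here $(1+y)^{-2}(z-y)$ is $O(\e)$ in $H^2\cap W^{1,\infty}$. The function $\bar u_y$ and its derivatives of order at most two decay faster than any power of $y$. So this function is $O(\e)$ in $H^2_\ell$.
\end{proof}

\section{Preliminaries and local solutions}\label{sec3}

We shall constantly use the elementary inequalities
\begin{equation}\label{Sob}
\begin{gathered}
\|gh\|\le\|g\|_{L^2_xL^\infty_z}\|h\|_{L^\infty_xL^2_z},\quad \|g\|^2_{L^2_xL^\infty_z}\le2\|g\|\|g_z\|,\quad \|h\|^2_{L^\infty_xL^2_z}\le2\|h\|\|h_x\|,\\
\|h\|^2_{L^\infty}\lesssim\|h\|_{1,0}\|h_z\|_{1,0},\qquad \|h\|_{L^4}\lesssim\|h\|_{H^1},
\end{gathered}
\end{equation}
and Moser's inequality in the variable $x$,
\begin{equation}\label{Moser}
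\|gh\|_{k,0}\lesssim\|g\|_{L^\infty}\|h\|_{k,0}+\|h\|_{L^\infty}\|g\|_{k,0}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{proploc}]
\emph{Uniqueness.} The difference $d=f-\tilde f$ of two strong solutions satisfies \eqref{BC} and
$$|\cP d|\le C|d|\bigl(1+|\tilde f_x|+|\tilde f_{zz}|+|f_z|^2+|\tilde f_z|^2\bigr)+C|d_z|\bigl(1+|f_z|+|\tilde f_z|\bigr),$$
where $C$ depends on the solutions. By \eqref{Sob}, the first derivatives of $f$ and $\tilde f$ in $(x,z)$ belong to $L^2_tL^\infty$, and
$$\int|d|^2|\tilde f_{zz}|\lesssim\|\tilde f_{zz}\|_{1,0}\|d\|^{\frac32}\|d_z\|^{\frac12}.$$
We test with $d$ and use the symmetry of $A$. This gives
$$\frac d{dt}\|d\|^2\le C\bigl(1+\|f_z\|_\cH^2+\|\tilde f_z\|_\cH^2\bigr)\|d\|^2,$$
whence $d=0$.

\emph{Existence.} In this proof $c_0,C_0$ depend only on $\ka$, while $C$ may also depend on $u_0^s$ and on the smooth outer flow. The function $h=\varpi f$ has to satisfy \eqref{BC} and
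$$h_t+Ah_x-b^2Kh_{zz}=F,\qquad u=\bar u+h_1/\varpi,\quad b=1+B+h_2/\varpi.$$
Here $F$ is a polynomial in $(h,h_z)$, of degree at most two in $h_z$. Its coefficients and their $x$-derivatives are bounded, and its constant term is bounded in the norm $\|\cdot\|_{3,0}$, uniformly for $t\ge0$.

Extend $h_1$ oddly and $h_2$ evenly in $z$, and let $\mathbb P_n$ remove the frequencies of modulus larger than $n$. This is an orthogonal projection. Its range consists of $H^\infty$ functions satisfying \eqref{BC}, and is stable under $\p_x$ and $\p_z^2$. In this range we solve the ordinary differential equation
$$h_t=\mathbb P_n(-Ah_x+b^2Kh_{zz}+F),\qquad h(t_0)=\mathbb P_n(\varpi f(t_0)).$$
For $k=1,2$ set
$$E_k=\|h\|_{k+1,0}^2+\|h_z\|_{k,0}^2,\qquad D_k=\|h_z\|_{k+1,0}^2+\|h_{zz}\|_{k,0}^2,$$
and let $\Delta=1+D_1$. The projection does not increase $E_k(t_0)$. We argue as long as $E_1\le4\delta_0^2$, so that $\frac12\le b\le2$. Put
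$$F_j=\p_x^jF-[\p_x^j,A]h_x+[\p_x^j,b^2]Kh_{zz}.$$
We apply $\p_x^j$ to the equation. We test with $\p_x^jh$ for $j\le k+1$, and with $-\p_x^jh_{zz}$ for $j\le k$. Since $\|(h_x,h_z)\|_{L^\infty}\le C\Delta^{1/4}$ by \eqref{Sob}, we get
\begin{equation}\label{Gal}
E_k'+c_0D_k\le C\Delta^{\frac12}E_k+C_0\sum_{j\le k}\|F_j\|^2+2\|F_{k+1}\|E_k^{\frac12}.
\end{equation}

Let $m=1+\|h_z\|_{2,0}^2$, so that $m\le\min(\Delta,1+E_2)$. Let $q$ be $b^2$ or an entry of $A$. By \eqref{Sob},
\begin{gather*}
\|(b^2)_x\|_{L^2_xL^\infty_z}\le C_0\delta_0,\qquad \|q_x\|_{L^\infty}+\|q_{xx}\|_{L^2_xL^\infty_z}\le Cm^{\frac14},\\
\|q_{xx}\|_{L^\infty}+\|q_{xxx}\|_{L^2_xL^\infty_z}\le C(1+E_2+D_2)^{\frac12}.
\end{gather*}
Since $\|h_xh_z\|\le C$, we have $\|F\|_{1,0}\le C\Delta^{1/4}$. For $j=2,3$, \eqref{Moser} gives
$$\|F\|_{j,0}\le C\Delta^{\frac14}\|h_z\|_{j,0}+C\Delta^{\frac12}(1+\|h\|_{j,0}).$$
In each commutator, we put the highest derivative of $q$ in $L^2_xL^\infty_z$ and the lower ones in $L^\infty$. This yields
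\begin{gather*}
\|F_0\|+\|F_1\|\le C_0\delta_0D_1^{\frac12}+C\Delta^{\frac14},\qquad \|F_2\|\le Cm^{\frac14}\Delta^{\frac12},\\
\|F_3\|\le C\Delta^{\frac12}(1+E_2+D_2)^{\frac12}.
\end{gather*}
For $\delta_0$ small in terms of $\ka$, \eqref{Gal} and Young's inequality give
$$E_1'+\tfrac{c_0}2D_1\le C,\qquad E_2'+\tfrac{c_0}2D_2\le C\Delta(1+E_2).$$
The first inequality keeps $E_1\le4\delta_0^2$ for a time $T_0=\delta_0^2/C$, and bounds $\int\Delta\,dt$ on that interval. The second one then bounds $\sup E_2+\int D_2\,dt$, and the equation bounds $\int\|h_t\|^2_{2,0}\,dt$. These bounds do not depend on $n$. The Aubin--Lions lemma gives a regular solution in the limit.
\end{proof}

For a regular solution and $j\le2$, the derivatives $\p_t$, $\p_x$ and $\p_z^2$ of $\varpi\p_x^jf$ are square integrable in $(t,x,z)$. This justifies the energy identities of the next two sections.

\section{Energy estimates along the magnetic field}\label{sec4}

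In this section we prove Proposition \ref{propA}. We write
$$E=\|f\|_\cH^2,\qquad D=\|f_z\|_\cH^2,\qquad \sigma=\w t^{-\frac32}.$$
Implicit constants do not depend on $\delta$, and we may assume $\frac12\le b\le2$.

Since $\bar U=0$, the odd extension of $u_0^s$ is a Schwartz function. Hence $\|u^s\|_{H^2}\lesssim1$ and $\|(u^s_z,u^s_{zz})\|_{L^\infty}\lesssim\sigma$. The first three terms of \eqref{defS} add up to $-u^sg_x$ for $z\ge1$. By \eqref{Sob} and \eqref{Moser}, we infer
\begin{equation}\label{estS}
\|S\|_{1,0}\lesssim\gamma+\sigma E^{\frac12},\qquad \|S\|_{2,0}\lesssim\gamma+\sigma E^{\frac12}+(\gamma+\sigma)D^{\frac12}.
\end{equation}

The derivative along the magnetic field is $X=b\p_x$. Since $b_z|_{z=0}=0$, each $X^kf$ satisfies \eqref{BC}. By \eqref{Sob}, $\|X^kS\|\lesssim\|S\|_{k,0}$ for $k\le2$.

\begin{lem}\label{lemcomm}
For $k=0,1,2$ we have $\cP X^kf=Q_k+X^kS$, where $Q_k=\p_zP_k+\tilde Q_k$, the second component of $P_k$ vanishes at $z=0$, and
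\begin{equation}\label{estQ}
\|P_k\|+\|Q_0\|+\|Q_1\|\lesssim\delta D^{\frac12},\qquad \|\tilde Q_k\|\lesssim D.
\end{equation}
Moreover,
\begin{equation}\label{equiv}
E\simeq\sum_{k\le2}\|X^kf\|^2+\sum_{k\le1}\|\p_zX^kf\|^2,\qquad D\simeq\sum_{k\le2}\|\p_zX^kf\|^2+\sum_{k\le1}\|\p_z^2X^kf\|^2.
\end{equation}
\end{lem}

\begin{proof}
We have $\p_t+A\p_x=\p_t+u\p_x-JX$. By \eqref{flux},
$$[\p_t+u\p_x,X]=(b_t+ub_x-bu_x)\p_x=\ka b^2b_{zz}\p_x.$$
Consequently,
$$[\cP,X]h=b^2\bigl(2b_xKh_{zz}-2b_zKh_{xz}+b_{zz}(\ka-K)h_x\bigr).$$
Now $Q_0=(1-\ka)b\beta_zw_ze_1$ and $Q_{k+1}=XQ_k+[\cP,X]X^kf$.

Let $\phi$ stand for any of $w,\beta,b$, possibly a different one at each occurrence. By induction, each component of $Q_k$ is a linear combination of monomials of the following kind: a power of $b$ times at least two differentiated factors $\phi$, which carry in total $k$ derivatives in $x$ and exactly two in $z$. The function $w$ does not occur in the second component.

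By \eqref{Sob},
\begin{gather*}
\|\phi_z\|_{L^\infty}+\|\phi_z\|_{2,0}+\|\phi_{xz}\|_{L^4}+\|(\phi_z,\phi_{xz},\phi_{zz})\|_{L^\infty_xL^2_z}\lesssim D^{\frac12},\\
\|\phi_x\|_{L^2_xL^\infty_z}+\|\phi_z\|_{1,0}+\|(\phi_{xx},\phi_x\phi_x)\|_{L^2+L^\infty}\lesssim\delta.
\end{gather*}
Therefore the products
\begin{equation}\label{list}
\phi_x\phi_z,\qquad\phi_x\phi_{xz},\qquad\phi_{xx}\phi_z,\qquad\phi_x\phi_x\phi_z
\end{equation}
are $O(\delta D^{1/2})$ in $L^2$. So are $\phi_z\phi_z$, $\phi_z\phi_{xz}$, $\phi_x\phi_z\phi_z$ and $\phi_x\phi_{zz}$, which are the monomials of $Q_0$ and $Q_1$.

Consider a monomial of $Q_k$ whose two $z$-derivatives fall on different factors. Up to a power of $b$, it is $\phi_z\p_x^j\phi_z$ with $j\le2$, or $\phi_{xz}\phi_{xz}$, or $\phi_z$ times a product \eqref{list}. Each of these is $O(D)$ in $L^2$.

If both $z$-derivatives fall on the same factor, we pull one of them out. We obtain the $z$-derivative of a product \eqref{list} times a power of $b$, plus monomials of the previous type. This defines $P_k$ and $\tilde Q_k$ and proves \eqref{estQ}. Each term in the second component of $P_k$ has a factor $\p_x^j\beta_z$, which vanishes at $z=0$.

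Finally, $X^2f-b^2f_{xx}=bb_xf_x$ and $\p_zXf-bf_{xz}=b_zf_x$ are $O(\delta E^{1/2})$ in $L^2$. The differences $\p_zX^kf-b^k\p_x^kf_z$ and $\p_z^2Xf-bf_{xzz}$ consist of products already shown to be $O(\delta D^{1/2})$. This gives \eqref{equiv}.
\end{proof}

\begin{lem}\label{lemtan}
For $h=X^kf$ with $k\le2$,
$$\frac d{dt}\int\frac{|h|^2}b+\nu\|h_z\|^2\lesssim\delta D+E^{\frac12}\|S\|_{2,0}.$$
\end{lem}

\begin{proof}
By \eqref{flux}, $(1/b)_t+(u/b)_x=-\ka b_{zz}$. Also $\int Jh_x\cdot h=0$. Using \eqref{BC} and $b_z|_{z=0}=0$, we find
$$\int\cP h\cdot\frac hb=\frac12\frac d{dt}\int\frac{|h|^2}b+\int bKh_z\cdot h_z+\int b_z(K-\ka)h_z\cdot h.$$
The last term is $O(\delta D)$. Since $P_k\cdot h=0$ at $z=0$, \eqref{estQ} gives
$$\Bigl|\int Q_k\cdot\frac hb\Bigr|\le\|P_k\|\,\|(h/b)_z\|+2\|\tilde Q_k\|\,\|h\|\lesssim\delta D.$$
The term $X^kS$ contributes $O(E^{1/2}\|S\|_{2,0})$.
\end{proof}

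The two components of $h$ obey different boundary conditions. This produces a quadratic boundary term in the estimate of $h_z$, which we compensate by
$$\cI[h]=\int e^{-z}h_1\,\p_xh_2.$$

\begin{lem}\label{lemnor}
There are $\theta,c>0$ such that, for $h=X^kf$ with $k\le1$,
$$\frac d{dt}\bigl(\|h_z\|^2-\theta\cI[h]\bigr)+c\|h_{zz}\|^2\lesssim\|h_z\|^2+\|\p_zXh\|^2+\mathcal R,$$
where $\mathcal R=\delta D+(\gamma+\sigma)E+\|S\|_{1,0}^2$.
\end{lem}

\begin{proof}
By Lemma \ref{lemcomm}, $\|\cP h\|^2\lesssim\mathcal R$. Put $\lambda^2=\int e^{-z}|h_x|^2$. We have
$$\int Ah_x\cdot h_{zz}=-\int A_zh_x\cdot h_z+\frac12\int A_xh_z\cdot h_z-\int_\R(Ah_x\cdot h_z)|_{z=0}\,dx.$$
The first two terms are $O(\mathcal R)$, because $\|A_z\|_{L^\infty}\lesssim D^{1/2}+\gamma+\sigma$ and $\|A_x\|_{L^2_xL^\infty_z}\lesssim\delta$. We bound the third by the trace inequality. Testing $\cP h$ with $-h_{zz}$, we get
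\begin{equation}\label{nor1}
\frac d{dt}\|h_z\|^2+\frac\nu4\|h_{zz}\|^2\le C\mathcal R+C(\lambda+\|h_{xz}\|)\|h_z\|^{\frac12}\|h_{zz}\|^{\frac12}.
\end{equation}

Let $H=b^2Kh_{zz}+\cP h$, so that $h_t=-uh_x+bJh_x+H$. Then
\begin{align*}
\frac d{dt}\cI[h]&=\int e^{-z}(\p_th_1\,\p_xh_2-\p_xh_1\,\p_th_2)\\
&=\int e^{-z}\bigl(b(\p_xh_2)^2-b(\p_xh_1)^2+H_1\p_xh_2-H_2\p_xh_1\bigr).
\end{align*}
Since $h_1|_{z=0}=0$, we have $\int e^{-z}(\p_xh_1)^2\le\|h_{xz}\|^2$. Hence
\begin{equation}\label{nor2}
-\frac d{dt}\cI[h]+\frac14\lambda^2\le C_1\bigl(\|h_{xz}\|^2+\|h_{zz}\|^2+\mathcal R\bigr).
\end{equation}
Take $\theta=\nu/(8C_1)$ and add $\theta$ times \eqref{nor2} to \eqref{nor1}. By Young's inequality, the last term of \eqref{nor1} is at most
$$\frac\theta4\lambda^2+\frac\nu{16}\|h_{zz}\|^2+C\bigl(\|h_z\|^2+\|h_{xz}\|^2\bigr).$$
Finally, $bh_{xz}=\p_zXh-b_zh_x$ gives $\|h_{xz}\|^2\lesssim\|\p_zXh\|^2+\delta D$.
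\end{proof}

\begin{proof}[Proof of Proposition \ref{propA}]
For a large constant $C_2$, let
$$\mathcal E=C_2\sum_{k\le2}\int\frac{|X^kf|^2}b+\sum_{k\le1}\bigl(\|\p_zX^kf\|^2-\theta\cI[X^kf]\bigr).$$
Since $|\cI[h]|\le2\|h\|\|Xh\|$, \eqref{equiv} shows that $\mathcal E\simeq E$. Lemmas \ref{lemtan} and \ref{lemnor} give
$$\mathcal E'+cD\lesssim\mathcal R+E^{\frac12}\|S\|_{2,0}.$$
We insert \eqref{estS}, use Young's inequality and take $\delta$ small. For any $\e_1>\|\gamma\|_{L^1\cap L^\infty}$ we obtain
$$\mathcal E'+\frac c2D\lesssim(\gamma+\sigma)\mathcal E+\gamma\mathcal E^{\frac12}+\gamma^2\lesssim\Bigl(\gamma+\sigma+\frac\gamma{\e_1}\Bigr)\mathcal E+\e_1\gamma.$$
The coefficient of $\mathcal E$ has a bounded integral over $\R_+$, so Gronwall's inequality concludes the proof.
\end{proof}

\section{Energy estimates in self-similar variables}\label{sec5}

In this section we prove Proposition \ref{propB}. The coefficient $u^s_{zz}$ now has size $|\bar U|/t$, which is neither small nor integrable. We take
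$$\tau=\log\w t,\qquad x/\w t,\qquad z/\w t^{\frac12}$$
as variables, and still call the last two $x,z$. The operator $\w t\p_t$ becomes $\Gamma=\p_\tau-x\p_x-\frac12z\p_z$. For a weight $\rho(z)$,
\begin{equation}\label{Gamma}
\Gamma\p_x=\p_x\Gamma+\p_x,\quad \Gamma\p_z=\p_z\Gamma+\tfrac12\p_z,\quad \frac d{d\tau}\int\rho\,q=\int\rho\,\Gamma q-\int\Bigl(\frac32\rho+\frac z2\rho'\Bigr)q.
\end{equation}

Let $V(\tau,z)$ be $u^s$ in these variables, and let $q_0$ be the even extension of $\p_yu_0^s$. The Fourier transform in $z$ of the even extension of $V_z$ is $\hat q_0(\zeta/\w t^{1/2})e^{-t\zeta^2/\w t}$. So $V$ is bounded, $V_z$ is bounded in the Schwartz class uniformly in $\tau$, and
\begin{equation}\label{Vlim}
V_z\longrightarrow\frac{\bar U}{\sqrt\pi}e^{-z^2/4}\quad\text{uniformly as }\tau\to\infty.
\end{equation}
By \eqref{eqf}, both $(h,\mu,G)=(f,0,N)$ and $(h,\mu,G)=(f_x,1,N_x)$ satisfy \eqref{BC} and
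\begin{equation}\label{eqh}
\Gamma h+(V-J)h_x-Kh_{zz}=\mu h+\bigl(2V_{zz}h_2+(1-\ka)V_z\p_zh_2\bigr)e_1+G,
\end{equation}
where
\begin{gather*}
N=-(w-\beta J)f_x+(b^2-1)Kf_{zz}+N_0e_1,\\
N_0=\beta^2V_{zz}+(1-\ka)(\beta V_z+bw_z)\beta_z.
\end{gather*}
We write $(g|h)_\om=\int\om^2g\cdot h$ and $\|h\|_\om=\|\om h\|$. In this section,
$$E=\sum_{i+j\le2,\ j\le1}\|\p_x^i\p_z^jf\|_\om^2,\qquad D=E+\sum_{i+j\le2,\ j\le1}\|\p_x^i\p_z^jf_z\|^2_\om.$$
Then $\mathcal N\simeq e^\tau E^{1/2}$.

The first lemma expresses the damping of derivatives by the shear.

\begin{lem}\label{lemhypo}
There are $c,C,\tau_0>0$ and a quadratic form $\cF[h]\simeq\|h_x\|_\om^2+\|h_z\|_\om^2$ such that, for both choices of $(h,\mu,G)$,
\begin{multline*}
\frac d{d\tau}\cF[h]+\frac52\cF[h]+c\|(h_x,h_z,h_{xz},h_{zz})\|_\om^2\\
\le C\bigl(\|h\|_\om^2+\|G\|_\om^2+\mathbf 1_{\tau\le\tau_0}\cF[h]\bigr)+2(G_x|h_x)_\om.
\end{multline*}
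\end{lem}

\begin{proof}
Put $Y^2=\|h_x\|^2_\om+\|h_{xz}\|_\om^2$.

\emph{Step 1: the tangential derivative.} The function $h_x$ solves \eqref{eqh} with $\mu+1\le2$ in place of $\mu$ and $G_x$ in place of $G$. We test with $2\om^2h_x$ and use \eqref{Gamma} with $\rho=\om^2$. The transport term vanishes, and
$$\frac32+\frac{z\om'}\om=\frac{15}2-\frac6{1+z^2}.$$
Since $|\om'/\om|+|V_z|+|V_{zz}|^{1/2}\lesssim(1+z)^{-1}$, we get
$$\frac d{d\tau}\|h_x\|_\om^2+\frac72\|h_x\|_\om^2+\nu\|h_{xz}\|^2_\om\le C\|(1+z)^{-1}h_x\|_\om^2+2(G_x|h_x)_\om.$$
In the first term on the right, the region $z>R$ contributes at most $CR^{-2}Y^2$. The region $z<r\le1$ contributes at most $CrY^2$, by \eqref{Sob}. Fix $r$ small and $R$ large, and take $0\le\phi\in C_c^\infty(0,\infty)$ equal to $1$ on $[r,R]$. Then
\begin{equation}\label{hy1}
\frac d{d\tau}\|h_x\|_\om^2+3\|h_x\|_\om^2+\frac\nu2\|h_{xz}\|^2_\om\le C_3\int\phi|h_x|^2+2(G_x|h_x)_\om.
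\end{equation}

\emph{Step 2: the normal derivative.} Write $\Gamma h=-(V-J)h_x+H$, so that
$$\|H-Kh_{zz}\|_\om\lesssim\|(h,h_z,G)\|_\om.$$
By \eqref{Gamma} and \eqref{BC},
$$\frac d{d\tau}\|h_z\|^2_\om=-2\int(\om^2h_z)_z\cdot\Gamma h+O(\|h_z\|_\om^2).$$
The transport term gives
$$\int(\om^2h_z)_z\cdot(V-J)h_x=-\int\om^2V_zh_z\cdot h_x+\int_\R(h_z\cdot Jh_x)|_{z=0}\,dx,$$
which is $O\bigl(Y(\|h_z\|_\om+\|h_z\|_\om^{1/2}\|h_{zz}\|_\om^{1/2})\bigr)$. An integration by parts based on \eqref{BC} shows that
\begin{equation}\label{interp}
\|h_z\|_\om^2\lesssim\|h\|_\om(\|h\|_\om+\|h_{zz}\|_\om).
\end{equation}
Young's inequality then gives, for every $\eta>0$,
\begin{equation}\label{hy2}
\frac d{d\tau}\|h_z\|^2_\om+3\|h_z\|_\om^2+\frac\nu2\|h_{zz}\|_\om^2\le\eta Y^2+C_\eta\|(h,G)\|_\om^2.
\end{equation}

\emph{Step 3: the cross term.} Let $\mathcal J=\int\phi\,h_x\cdot h_z$. By \eqref{Gamma},
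$$\mathcal J'=\int\phi\bigl((\Gamma h)_x\cdot h_z+h_x\cdot(\Gamma h)_z\bigr)-\frac12\int z\phi'h_x\cdot h_z.$$
The expression $(V-J)h_{xx}\cdot h_z+h_x\cdot(V-J)h_{xz}$ is an $x$-derivative. Therefore
$$\mathcal J'+\int\phi V_z|h_x|^2=-\int H\cdot(2\phi h_{xz}+\phi'h_x)-\frac12\int z\phi'h_x\cdot h_z.$$
By \eqref{interp}, the right side is $O(Y\|(h_{zz},h,G)\|_\om)$. Since $\bar U\ne0$, \eqref{Vlim} provides $\alpha\in\R$ and $\tau_0$ such that $\alpha V_z\ge C_3$ on the support of $\phi$ for $\tau\ge\tau_0$. Thus
\begin{equation}\label{hy3}
\alpha\mathcal J'+C_3\int\phi|h_x|^2\le\frac\nu{16}Y^2+C_4\|(h_{zz},h,G)\|_\om^2+C\mathbf 1_{\tau\le\tau_0}\|h_x\|_\om^2.
\end{equation}

\emph{Step 4: summation.} Choose $\alpha_1$ so large that $\alpha_1\nu\ge4C_4$ and
$$|\alpha\mathcal J|\le\frac1{20}\bigl(\|h_x\|_\om^2+\alpha_1\|h_z\|_\om^2\bigr).$$
Set $\cF[h]=\|h_x\|_\om^2+\alpha\mathcal J+\alpha_1\|h_z\|_\om^2$. We add \eqref{hy1}, \eqref{hy3} and $\alpha_1$ times \eqref{hy2}, with $\eta=\nu/(16\alpha_1)$. Since $3-\frac\nu8>\frac52\cdot\frac{21}{20}$, the lemma follows.
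\end{proof}

\begin{lem}\label{lemN}
If $E\le1$, then
$$\|N\|_\om+\|N_x\|_\om\lesssim(ED)^{\frac12},\qquad |(N_{xx}|f_{xx})_\om|\lesssim E^{\frac12}D.$$
\end{lem}

\begin{proof}
By \eqref{Sob},
\begin{gather*}
\|\om f\|_{L^\infty}+\|\om f_x\|_{L^2_xL^\infty_z}+\|\om(f_x,f_z)\|_{L^\infty_xL^2_z}\lesssim E^{\frac12},\\
\|\om(f_x,f_z)\|_{L^\infty}+\|\om f_{xx}\|_{L^2_xL^\infty_z}+\|\om f_{zz}\|_{L^\infty_xL^2_z}\lesssim D^{\frac12}.
\end{gather*}
The first estimate follows from these bounds and the pointwise inequality
$$|N|+|N_x|\lesssim(|f|+|f_x|+|f_z|)\bigl(|f|+|f_x|+|f_z|+|f_z|^2\bigr)+|f_z||f_{xz}|+|f_x||f_{zz}|+|f||(f_{xx},f_{xz},f_{zz},f_{xzz})|.$$
Next, write
$$N_{xx}=-(w-\beta J)f_{xxx}+(b^2-1)Kf_{xxzz}+\tilde N.$$
Up to bounded factors, $\tilde N$ consists of $f_xf_{xx}$, $\beta_xf_{xzz}$, $\beta_{xx}f_{zz}$, $\beta_x^2f_{zz}$ and $\p_x^2N_0$. The bounds above, together with Moser's inequality at fixed $z$ for $N_0$, give $\|\tilde N\|_\om\lesssim D$. In the two remaining terms we integrate by parts, in $x$ and in $z$ respectively. They contribute at most a constant times
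$$\|f_x\|_{L^\infty}E+\|\beta\|_{L^\infty}D+\|\beta_z\|_{L^\infty}(ED)^{\frac12}\lesssim E^{\frac12}D.\qedhere$$
\end{proof}

It remains to control the low frequencies. For $\Lambda\ge1$, let $\Pi$ be the projection on the frequencies of modulus at most $\Lambda$ in the self-similar variable $x$.

\begin{lem}\label{lemlow}
We have
$$e^\tau\|\Pi f(\tau)\|_\om\le C_\Lambda\Bigl(\|f(0)\|_\om+\int_0^\tau e^{\tau'}\|N\|_\om\,d\tau'\Bigr).$$
\end{lem}

\begin{proof}
In this proof we return to the unscaled variables $(t,x,z)$. For a function of $z$, put $|h|_t=\|\varpi(t)h\|_{L^2_z}$. We claim that, with the boundary conditions \eqref{BC},
\begin{equation}\label{heat}
|e^{(t-s)K\p_z^2}h|_t\lesssim(\w s/\w t)^{\frac14}|h|_s\qquad(0\le s\le t).
\end{equation}
By reflection we may work on the line. Let $k$ be the heat kernel of either component, multiplied by $\varpi(t)$. Since $\om(z)\lesssim\om(z-z')\om(z')$, the left side of \eqref{heat} is bounded by terms $C\|k*(\varpi(t)|h|)\|_{L^2}$. We have $\|k\|_{L^1}\lesssim1$, which settles the case $\w t\le2\w s$.

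If $\w t\ge2\w s$, then also $\|k\|_{L^2}\lesssim\w t^{-1/4}$. For the part of $h$ in $|z|\le\w t^{1/2}$, we use $\varpi(t)\le8$ and $\|h\|_{L^1}\lesssim\w s^{1/4}|h|_s$. For the other part, we use $\varpi(t)\le8(\w s/\w t)^3\varpi(s)$. Young's inequality proves \eqref{heat}.

We now undo the substitution of \cite{LXY,XY} by setting
$$\mathcal Th=\Bigl(h_1+u^s_z\int_0^zh_2\,dz',\ h_2\Bigr).$$
Since $|u^s_z|_t\lesssim\w t^{-1/4}$ and $\|h_2\|_{L^1_z}\lesssim\w t^{1/4}|h_2|_t$, the maps $\mathcal T$ and $\mathcal T^{-1}$ are bounded for $|\cdot|_t$, uniformly in $t$. Using $\beta_z|_{z=0}=0$, we compute
$$(\p_t-\p_z^2)\Bigl(u^s_z\int_0^z\beta\,dz'\Bigr)=-2u^s_{zz}\beta-(1-\ka)u^s_z\beta_z+u^s_z\int_0^z(\beta_t-\ka\beta_{zz})\,dz'.$$
The first two terms cancel the linear part of $S$. So $\mathcal Tf$ satisfies \eqref{BC} and
$$(\p_t-K\p_z^2)\mathcal Tf=\mathcal T\bigl(-(u^s-J)f_x+\w t^{-1}N\bigr).$$
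Take the Fourier transform in $x$, and let $\varphi(t,\xi)=\w t^{1/4}|\hat f(t,\xi)|_t$. Duhamel's formula and \eqref{heat} give
$$\varphi(t,\xi)\lesssim\varphi(0,\xi)+\int_0^t\bigl(|\xi|\varphi(s,\xi)+\w s^{-\frac34}|\hat N(s,\xi)|_s\bigr)\,ds.$$
If $|\xi|\w t\le\Lambda$, Gronwall's inequality removes the term $|\xi|\varphi$ at the cost of a factor $e^{C\Lambda}$. We take the $L^2$ norm over these $\xi$ and use Minkowski's inequality. The lemma follows, because unscaled $L^2$ norms are $\w t^{3/4}$ times the self-similar ones.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propB}]
Let $\cF=\cF[f]+\cF[f_x]$. For small $\delta$, Lemmas \ref{lemhypo} and \ref{lemN} give
$$\cF'+\frac52\cF+cD\le C\|(f,f_x)\|_\om^2+C\mathbf 1_{\tau\le\tau_0}\cF.$$
By Plancherel's theorem,
$$\|(f,f_x)\|_\om^2\le2\Lambda^2\|\Pi f\|_\om^2+2\Lambda^{-2}\|f_{xx}\|_\om^2.$$
Fix $\Lambda$ so large that the last term is absorbed by $\frac c2D$. Let $L$ be the supremum of $e^\tau\|\Pi f\|_\om$ over $[0,\log\w T]$. Then
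$$\cF'+\frac52\cF+\frac c2D\lesssim L^2e^{-2\tau}+\mathbf 1_{\tau\le\tau_0}\cF,\qquad E\lesssim\cF+L^2e^{-2\tau}.$$
Gronwall's inequality bounds $e^{2\tau}\cF$. We then multiply the differential inequality by $e^\tau$ and integrate. This gives
\begin{equation}\label{closeB}
\sup_{[0,\log\w T]}e^{2\tau}E+\int_0^{\log\w T}e^\tau D\,d\tau\lesssim E(0)+L^2.
\end{equation}
Since $\|N\|_\om\lesssim D$, Lemma \ref{lemlow} yields $L\lesssim E(0)^{1/2}+L^2$. By assumption $L\lesssim\delta$. For small $\delta$ we conclude that $L\lesssim E(0)^{1/2}$, and \eqref{closeB} completes the proof.
\end{proof}

\section{Blow-up in the absence of a background field}

We use the reduction to the axis $x=0$ from \cite{EE}. Weighted averages of the reduced equation were used in \cite{KVW} for large data. The idea of differentiating with respect to the scale of the test function is taken from \cite{IS}.

\begin{proof}[Proof of Theorem \ref{thm3}]
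Let $a(t,y)=-\p_xu_1(t,0,y)$ and $v=\int_0^ya\,dy'$. By \eqref{class3} we may differentiate the equation in $x$ and set $x=0$. Since $u_1$ is odd, we obtain
$$a_t=a_{yy}+a^2-va_y,\qquad a|_{t=0}=\e a_0.$$
Locally in time, $(1+y)^2a\in L^\infty_tL^2_y$ and $a\in L^2_tH^1_0$. For $0<R<T$ put
$$\zeta=(1-t/R)_+,\qquad \rho=(1+y^2/R)^{-\frac32},\qquad \phi=\zeta^2y\rho,\qquad W(R)=\iint a^2\phi\,dy\,dt.$$
Since $\rho_y\le0$ and $y|\rho_y|\le3\rho$, integration by parts gives
\begin{align*}
\int_0^\infty(a^2-va_y)y\rho\,dy&=2\int_0^\infty a^2y\rho\,dy+\int_0^\infty|\rho_y|\Bigl(\frac{v^2}2-yva\Bigr)dy\\
&\ge\int_0^\infty a^2\Bigl(2y\rho-\frac12y^2|\rho_y|\Bigr)dy\ge\frac12\int_0^\infty a^2y\rho\,dy.
\end{align*}
We also have $(y\rho)_{yy}=y\rho\,(6y^2-9R)/(R+y^2)^2$, so that $|\phi_t+\phi_{yy}|\le11\zeta y\rho/R$. Choose $R_0$ such that $\int_0^\infty a_0y\rho\,dy\ge M/2$ for all $R\ge R_0$. Testing the equation with $\phi$, we find for $R_0\le R<T$
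\begin{equation}\label{test}
\e M+W(R)\le\frac{22}R\iint|a|\zeta y\rho\,dy\,dt.
\end{equation}

Let $\vartheta=t/R+y^2/(R+y^2)$. A direct computation gives $R\p_R\phi\ge\vartheta\phi$. Since $\vartheta\ge2(t/R)^{1/2}y(R+y^2)^{-1/2}$,
$$\int_0^R\!\int_0^\infty\frac{y\rho}\vartheta\,dy\,dt\le R^2\int_0^1\frac{ds}{2\sqrt s}\int_0^\infty\frac{d\eta}{1+\eta^2}=\frac\pi2R^2.$$
The Cauchy--Schwarz inequality in \eqref{test} therefore yields
$$(\e M+W(R))^2\le242\pi\iint a^2\vartheta\phi\,dy\,dt\le242\pi\,RW'(R).$$
We divide by $R(\e M+W)^2$ and integrate from $R_0$ to $R$. This gives $\log(R/R_0)\le242\pi/(\e M)$ for every $R\in[R_0,T)$, which proves the theorem.
\end{proof}

\end{document}
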